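# The sharp tail condition for weak universality of the two-dimensional parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Perkowski proved that a nonlinear population model on $\mathbb Z^2$ in a small random potential converges to the continuum parabolic Anderson model, provided the potential has more than 14 moments and the nonlinearity is $C^2$. We determine the exact condition. For an i.i.d. centred potential $\eta$ of variance one, convergence holds for all such nonlinearities if and only if $x^4\,\mathbb P(|\eta|>x)\to0$. For saturating nonlinearities, any moment of order $p>2$ already gives local convergence, although the linearised lattice model may then diverge. We also replace $C^2$ by a sharp logarithmic condition at the origin.

## 1. Results

Let $\mathsf E\subset\mathbb Z^2\setminus\{0\}$ be a finite symmetric set generating $\mathbb Z^2$. Fix rates $\mu(e)=\mu(-e)>0$ for $e\in\mathsf E$, and put $Lf(z)=\sum_e\mu(e)(f(z+e)-f(z))$. Other Bravais lattices reduce to this case by a linear map. We study

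$$\partial_sv=Lv+\big(\varepsilon\eta_\varepsilon(z)-a\varepsilon^2c_\varepsilon\big)F(v),\qquad v(0,\cdot)=\mathbf 1_{\{0\}}.\tag{1}$$

Here $F(0)=0$, $a=F'(0)$, and the $\eta_\varepsilon(z)$, $z\in\mathbb Z^2$, are independent with mean $0$ and variance $1$. A solution on $[0,S]$ is understood to be nonnegative and bounded.

Set $\Sigma=\frac12\sum_e\mu(e)ee^{\mathsf T}$, $\sigma=(2\pi\sqrt{\det\Sigma})^{-1}$, $l(k)=\sum_e\mu(e)(1-\cos k\cdot e)$, and

$$\bar c_\varepsilon=\int_{[-\pi,\pi]^2}\frac{l(k)}{(\varepsilon^2+l(k))^2}\frac{dk}{4\pi^2}\sim\sigma\log\frac1\varepsilon .$$

We assume $c_\varepsilon-\bar c_\varepsilon\to c_*\in\mathbb R$, as is the case for the constants of [MP]. Let $u_\varepsilon(t,x)=\varepsilon^{-2}v(t/\varepsilon^2,x/\varepsilon)$, interpolated bilinearly in $x$. Let $U$ solve the continuum parabolic Anderson model with spatial white noise $\xi$,

$$\partial_tU=\nabla\cdot\Sigma\nabla U+aU\xi-a^2\infty\,U,\qquad U(0)=\delta_0 .$$

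Precisely, $U$ is the limit of $u_\varepsilon$ given by [MP] for Gaussian $\eta$ and $F(v)=av$.

### Previous results

Martin and Perkowski [MP, Introduction and Theorem 5.13] proved that $u_\varepsilon\to U$ in law, along dyadic $\varepsilon$, if $F\in C^2$, $F''$ is bounded, and $\sup\mathbb E|\eta_\varepsilon(z)|^p<\infty$ for some $p>14$. For the linear equation on a torus, Chouk, Gairing and Perkowski [CGP] need $p>6$. I know of no improvement of either exponent. The introduction of [CGP] suggests heuristically that $p>2$ might suffice on $\mathbb Z^2$.

### New results

We use three conditions.

- **(M)** $\sup_{\varepsilon,z}\mathbb E|\eta_\varepsilon(z)|^p<\infty$ for some $p>2$.
- **(T)** $x^4\sup_{\varepsilon,z}\mathbb P(a\eta_\varepsilon(z)>x)\to0$ as $x\to\infty$.
- **(F)** $F$ is locally Lipschitz on $[0,\infty)$, and $(F'(s)-a)\log(1/s)\to b\in\mathbb R$ as $s\downarrow0$ along points of differentiability.

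If $F'$ is Hölder continuous near $0$, then $b=0$. Let $\mathcal X_T$ be the Fréchet space of continuous functions on $(0,T]\times\mathbb R^2$ with finite seminorms $\sup_{T/n\le t\le T}\sup_xe^{n|x|}|u(t,x)|$, $n\ge1$.

**Theorem 1.** Assume (M) and (F), and let $T>0$.

(i) If (T) holds, then (1) has a unique solution on $[0,T\varepsilon^{-2}]$ with probability tending to one. Moreover $u_\varepsilon$, set to zero on the exceptional event, converges in law in $\mathcal X_T$ to $e^{\sigma abt/2}U$.

(ii) If $F(K)=0$ for some $K\ge1$, then the solution is global. Even without (T), $u_\varepsilon$ converges in law to the same limit, locally uniformly on $(0,T]\times\mathbb R^2$.

**Theorem 2.** Let $\eta_\varepsilon(z)=\eta(z)$ be i.i.d. with mean $0$ and variance $1$. Assume (F), and suppose that (T) fails. For each $t>0$ there are $c>0$, dyadic $\varepsilon_n\to0$ and $H_n\to\infty$ such that

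$$\mathbb P\Big(\int u_{\varepsilon_n}(t,x)\,dx\ge H_n\Big)\ge c,$$

where the mass is $+\infty$ if the solution does not exist up to that time. If $F(v)=av$, then also

$$\mathbb P\big(u_{\varepsilon_n}(t,0)\ge e^{t\varepsilon_n^{-2}/2}\big)\ge c.$$

If $x^4\mathbb P(a\eta>x)\to\infty$, any sequence $\varepsilon_n\to0$ can be used, and these probabilities tend to one.

**Corollary 3.** Let $\eta$ be i.i.d. with mean $0$ and variance $1$. The conclusion of Theorem 1(i) holds for all $F$ satisfying (F) if and only if

$$\lim_{x\to\infty}x^4\,\mathbb P(|\eta|>x)=0 .$$

Indeed, this condition implies (M) and (T), and Theorem 2 with $F(v)=\pm v$ gives the converse. So four moments suffice, and no smaller number does. There are three further consequences.

1. For i.i.d. potentials satisfying (M), condition (T) is necessary and sufficient for each individual $F$.
2. Assume (M) and $\mathbb P(\eta>x)\sim cx^{-\alpha}$ with $2<\alpha<4$. The logistic model $F(v)=v(1-v)$ converges locally to the linear continuum model. For its linearisation $F(v)=v$, however, $u_\varepsilon(t,0)\to\infty$ in probability.
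3. The limit depends on $F$ only through $F'(0)$ when $F'(s)-F'(0)=o(1/\log(1/s))$. This fails with $O$ in place of $o$, and hence fails for general $F\in C^1$.

Theorem 5.13 of [MP] also allows certain infinite-range walks and Besov initial data, and uses a paracontrolled topology. We do not treat those variants.

**Method and credit.** We use the exponential transform and time-dependent weights of Hairer and Labbé [HL], in divergence form as in quadratic-form constructions of the Anderson operator such as [MO]. Schauder estimates are replaced by local estimates in the manner of De Giorgi, Stampacchia and Aronson–Serrin [AS]. The martingale treatment of the noise follows [CGP, MP], and Section 4 uses Davies–Gaffney weights. The single-peak strategy of Section 8 is classical for heavy-tailed potentials; see [HMS]. An analogous moment threshold for directed polymers was established in [DZ].

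## 2. Preliminaries

**Well-posedness.** In either theorem, Borel–Cantelli gives $|\eta_\varepsilon(z)|=O(1+|z|)$ almost surely for each $\varepsilon$. The maximal displacement of the walk in bounded time has all exponential moments. So the Feynman–Kac formula applies to bounded solutions of linear equations with potential $O(1+|z|)$. It follows that solutions of (1) are unique and decay faster than any exponential, and that they exist globally for linear $F$.

If $F(K)=0$ with $K\ge1$, the solutions in finite boxes with zero exterior values lie in $[0,K]$. By comparison, they increase to a global solution.

For Theorem 1(i), modify $F$ outside $[0,2]$ so that $F(3)=0$. We will show that the modified solution is at most $2$ with probability tending to one, so that it solves the original equation. Thus **in Sections 3–7 we assume $F(K)=0$ and $0\le v\le K$.** We may also assume $p\le3$. Fix $q\in(2,p)$ and put

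$$\gamma=1-2/q,\qquad\lambda=\log(1/\varepsilon),\qquad R_\varepsilon=\lambda^{4/\gamma},\qquad t_\varepsilon=\varepsilon^{2-\gamma/2}.$$

**Notation.** Until Section 8 we work on $\varepsilon\mathbb Z^2$ in macroscopic time. Integrals and $L^m$ norms refer to $\int f=\varepsilon^2\sum f$. Write

$$f^e=f(\cdot+\varepsilon e),\qquad\nabla_ef=\frac{f^e-f}{\varepsilon},\qquad f^\sharp_e=|f|+|f^e|,\qquad\nabla f\cdot\nabla g=\tfrac12\sum_e\mu(e)\nabla_ef\,\nabla_eg .$$

The rescaled generator satisfies $-\int gL_\varepsilon f=\int\nabla f\cdot\nabla g$. With $\xi(x)=\varepsilon^{-1}\eta_\varepsilon(x/\varepsilon)$, equation (1) becomes

$$\partial_tv=L_\varepsilon v+(\xi-ac_\varepsilon)F(v),\qquad u=\varepsilon^{-2}v .$$

For points, $|x|$ is the maximum norm. Put $\langle x\rangle=1+|x|$, $Q_r(x)=\{y:|y-x|\le r\}$ and $Q_r=Q_r(0)$. Lattice functions are extended to $\mathbb R^2$ as constants on cells, or bilinearly when a continuous function is needed. Bilinear interpolation transfers the Gagliardo–Nirenberg inequality to the lattice, uniformly in $\varepsilon$:

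$$\|f\|_\beta\le C_\beta\|f\|_2^{2/\beta}\|\nabla f\|_2^{1-2/\beta},\qquad2\le\beta<\infty.\tag{2}$$

Let $\mathsf p_t$ be the heat kernel of $L_\varepsilon$, and let $G=\int_0^\infty e^{-t}\mathsf p_t\,dt$ be the kernel of $(1-L_\varepsilon)^{-1}$. The standard local limit estimates [LL, Chapter 2] give

$$\|\mathsf p_t\|_m\le C(t+\varepsilon^2)^{-1+1/m},\qquad\|\nabla\mathsf p_t\|_m\le C(t+\varepsilon^2)^{-3/2+1/m}\qquad(1\le m\le\infty).$$

Hence $\|G\|_m\le C_m$ for $m<\infty$, $\|G\|_\infty\le C\lambda$, and $\|G(\cdot+y)-G\|_m\le C|y|^{3/4}$ for lattice $y$ and $m\in\{2,12/5\}$. Also

$$\|\nabla G\|_m\le C_m\ \ (m<2),\qquad\|\nabla G\|_2^2=\bar c_\varepsilon,\qquad\|\nabla G\|_m\le C_m\varepsilon^{2/m-1}\ \ (m>2).\tag{3}$$

## 3. The environment

Call a site *heavy* if $|\eta_\varepsilon|>\varepsilon^{-2/q}$ there. Let $\xi_1$ and $\xi_2$ be the centred versions of

$$\xi\mathbf 1_{\{|\eta_\varepsilon|\le\varepsilon^{-1/6}\}}\qquad\text{and}\qquad\xi\mathbf 1_{\{\varepsilon^{-1/6}<|\eta_\varepsilon|\le\varepsilon^{-2/q}\}},$$

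and let $\xi_3=\xi\mathbf 1_{\rm heavy}$. Then $\xi=\xi_1+\xi_2+\xi_3+\bar\xi$, where $\bar\xi=-\mathbb E\xi_3=O(\varepsilon^{2(p-1)/q-1})=o(1)$. Define

$$X=G*\xi_1,\quad X'=G*\xi_2,\quad Y=X+X',\quad Z=|\nabla X|^2-\mathbb E|\nabla X|^2,\quad h=e^{aX}.$$

Uniformly in space, $\mathbb E|\nabla X|^2=\bar c_\varepsilon+O(\lambda\varepsilon^{(p-2)/6})$. Let $Z_D$ denote the average of $Z$ over a dyadic square $D\subset\mathbb R^2$ of side $\ell(D)\le1$.

**Lemma 4.** Fix $\delta\in(0,\gamma/4]$.

(a) There is a tight family $M=M_\varepsilon\ge2$ such that, with $A_x=M\langle x\rangle^\delta$, the following bounds hold within $Q_3(x)$ for every $x$:

$$e^{(1+|a|)|X|}\le A_x,\qquad|X(y)-X(y')|\le A_x|y-y'|^{1/2},\qquad|Z_D|\le A_x\ell(D)^{-9/20},$$

$$\big\||\nabla X|+|Y|+|\nabla Y|\big\|_{L^q(Q_3(x))}\le A_x\sqrt\lambda .$$

(b) There are $\kappa_\varepsilon\to0$ and $n_0\in\mathbb N$ such that the following hold with probability tending to one.

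- $Q_{9R_\varepsilon}$ contains no heavy site, $|\nabla X|\le\varepsilon^{-1/4}$ there, and $\lambda\||X'|+|\nabla X'|\|_{L^q(Q_{9R_\varepsilon})}\le\kappa_\varepsilon$.
- Each $Q_1(x)$ with $x\in\mathbb Z^2$ and $|x|\le2/\varepsilon$ contains at most $n_0$ heavy sites.
- $\varepsilon^2|\xi(x)|\le\varepsilon^\gamma\langle x\rangle$ for all $x$.
- Under (T), $a\varepsilon^2\xi(x)\le\kappa_\varepsilon\Phi(\varepsilon|x|)$ for $|x|\ge1$, where $\Phi(s)=\max(s^{1/4},s)$.

(c) $(X,(Z_D)_D)$ converges in law in $C_{\rm loc}(\mathbb R^2)\times\mathbb R^{\mathbb N}$. The limit law depends only on $\Sigma$.

*Proof.* (a) Write $[\,\cdot\,]_r$ for the $L^r(\mathbb P)$ norm, with $r\ge3$. Enumerate the lattice, and let $\phi(y)$ depend only on sites preceding $y$. The Burkholder–Rosenthal inequality bounds the $L^r$ norm of a martingale by that of its conditional square function plus the $\ell^r(L^r)$ norm of its increments, up to a constant. Since $|\varepsilon\xi_1|\le2\varepsilon^{-1/6}$ and $\varepsilon^{5/6}\|\cdot\|_{\ell^r}\le\|\cdot\|_{12/5}$, it gives

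$$\Big[\int\phi\,\xi_1\Big]_r\le C_r\big(\|[\phi]_r\|_2+\|[\phi]_r\|_{12/5}\big).\tag{4}$$

Thus $[X(y)-X(y')]_r\le C_r|y-y'|^{3/4}$ and $[\nabla_eX(y)]_r\le C_r\varepsilon^{-1/6}$. Also, $X(y)$ is a sum of independent, centred, uniformly bounded terms with bounded total variance. So $\mathbb Ee^{\theta X(y)}\le C_\theta$ for all $\theta\in\mathbb R$.

Next let $\mathcal K_f(y,z)=\int f(x)\,\nabla G(x-y)\cdot\nabla G(x-z)\,dx$. For $s_1,s_2\in\{2,12/5\}$, define $m,n$ by

$$\frac2m=\frac15+\frac1{s_1}+\frac1{s_2},\qquad\frac1n=1+\frac1{s_2}-\frac1m .$$

Then $5/3\le m<2$ and $1\le n\le5/4$. Two applications of Young's inequality and (3) give

$$\|\mathcal K_f\|_{L^{s_1}_yL^{s_2}_z}\le C\|\nabla G\|_m\big\|\,\|f\,\nabla G(\cdot-y)\|_n\big\|_{L^{s_1}_y}\le C\|\nabla G\|_m^2\|f\|_{5/4}\le C\|f\|_{5/4}.\tag{5}$$

With $\zeta=\varepsilon\xi_1$,

$$\int fZ=\iint_{y\ne z}\mathcal K_f(y,z)\xi_1(y)\xi_1(z)+\varepsilon^2\sum_y\mathcal K_f(y,y)\big(\zeta(y)^2-\mathbb E\zeta(y)^2\big).$$

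For the first term, apply (4) twice and then (5). By Hoeffding's inequality, the second term has $L^r(\mathbb P)$ norm at most

$$C_r\varepsilon^{2/3}\lambda\|f\|_2\le C_r\varepsilon^{1/15}\lambda\|f\|_{5/4}.$$

Hence $[\int fZ]_r\le C_r\|f\|_{5/4}$. Averaging over cells extends this to all $f\in L^{5/4}(\mathbb R^2)$, so $[Z_D]_r\le C_r\ell(D)^{-2/5}$.

Finally, regard $X$ and $Y$ as sums of independent centred vectors in the norm $\||f|+|\nabla f|\|_{L^q(Q_4(x))}$. Each summand has norm at most $C\varepsilon^{1-2/q}\varepsilon^{2/q-1}=C$, by (3). The expected norm of the sum is at most $C\sqrt\lambda$, by the Marcinkiewicz–Zygmund inequality. The Hoffmann-Jørgensen inequality [LT, Chapter 6] states that $[\|S\|]_r\le C_r(\mathbb E\|S\|+d)$ for such a sum $S$ with summands bounded by $d$. So every $L^r(\mathbb P)$ norm is $O(\sqrt\lambda)$.

By Kolmogorov's criterion and a union bound over dyadic squares, the best constant in the four inequalities on $Q_4(x)$ has moments of all orders, uniformly in $x$ and $\varepsilon$. Summing its $r$-th moment against $\langle x\rangle^{-r\delta}$ over $x\in\mathbb Z^2$, with $r\delta>2$, proves (a).

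(b) The expected number of heavy sites in a unit square is $O(\varepsilon^{2p/q-2})$, a positive power of $\varepsilon$. Independence and union bounds give both statements about heavy sites. The bound on $\nabla X$ follows from its moments. Marcinkiewicz–Zygmund gives

$$\big[\,|X'(y)|+|\nabla X'(y)|\,\big]_q\le C\sqrt\lambda\,\varepsilon^{(p-q)/(6q)},$$

and Markov's inequality gives the bound on $X'$.

The third statement fails with probability at most $C\varepsilon^{2p/q-2}\int\langle x\rangle^{-p}\to0$. Under (T), for fixed $\kappa>0$,

$$\sum_{|x|\ge1}\mathbb P\big(a\varepsilon^2\xi(x)>\kappa\Phi(\varepsilon|x|)\big)\le o(1)\sum_{|x|\ge1}\varepsilon^4\Phi(\varepsilon|x|)^{-4}\le o(1)\int_{\mathbb R^2}\Phi(|y|)^{-4}dy\to0 .$$

Here we used $\varepsilon^{-1}\Phi(\varepsilon|x|)\ge\varepsilon^{-3/4}$ and $\varepsilon x\in\varepsilon^2\mathbb Z^2$. Now let $\kappa_\varepsilon\to0$ slowly.

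(c) Tightness follows from (a). Let $G_0$ be the kernel of $(1-\nabla\cdot\Sigma\nabla)^{-1}$. The local limit theorem and dominated convergence in $t$ give $G\to G_0$ in $L^2$ and $\nabla_eG\to e\cdot\nabla G_0$ in $L^{5/3}$. By the multilinear bound (5), $\mathcal K_f$ converges in $L^2(\mathbb R^4)$. The diagonal term above tends to zero.

Approximate the limiting kernels in $L^2$ by step functions, vanishing near the diagonal in the quadratic case. Lindeberg's theorem then gives joint convergence to the corresponding single and double Wiener–Itô integrals. ∎

**Fixing the environment.** Given a sequence $\varepsilon\to0$, pass to a subsequence along which $(X,(Z_D),M)$ converges in law. By Skorokhod's theorem, realise the environments on one probability space so that this convergence is almost sure and the events in (b) eventually hold. We argue pathwise until the last paragraph of Section 7. We may take $M$ independent of $\varepsilon$, and we always take $\varepsilon$ small.

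The number $\delta$ will be chosen small. **Exponents $C$ in expressions $A_x^C$ never depend on $\delta$ or $M$.**

**Pairing with $Z$.** For $g$ supported in $Q_1(x)$, put

$$\|g\|_*=\|g\|_1+\sup_{0<|y|\le1}|y|^{-1/2}\|g(\cdot+y)-g\|_1 .$$

Let $\Pi_j$ denote averaging over dyadic squares of side $2^{-j}$. Since $\|\Pi_{j+1}g-\Pi_jg\|_1\le C2^{-j/2}\|g\|_*$, telescoping shows that $\langle Z,g\rangle=\lim_j\int g\,\Pi_jZ$ exists and

$$\Big|\langle Z,g\rangle-\int g\,\Pi_jZ\Big|\le CA_x2^{-j/20}\|g\|_* .\tag{6}$$

On the lattice, $\langle Z,g\rangle=\int Zg$. Lemma 4(a) also gives $\|h^2g\|_*\le A_x^C(\|g\|_1+\|\nabla g\|_1)$; for lattice functions it suffices to check lattice shifts. A partition of unity now yields, for compactly supported $g$,

$$|\langle Z,h^2g\rangle|\le\int A_x^C(|g|+|\nabla g|)\,dx.\tag{7}$$

Both (6) and (7) hold for the limiting $(X,Z)$ as well.

## 4. The far field

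This is the only step of the convergence proof that uses (T).

**Proposition 5.** There is $c>0$ such that

$$v(t,x)\le\exp\big(-c|x|\min(|x|,\varepsilon^{-1})\big),\qquad t\le T,\tag{8}$$

for $R_\varepsilon\le|x|\le4R_\varepsilon$. Under (T), this holds for all $|x|\ge R_\varepsilon$.

*Proof.* It suffices to treat the finite-box solutions, uniformly in the box. Fix $x_0$ with $R=|x_0|\ge R_\varepsilon$. If $R>4R_\varepsilon$, assume (T) and work up to the first time that $v(t,y)=e^{-|y|}$ at some heavy site $y$. Since (8) strictly improves this bound, continuity will show that this time exceeds $T$. All $o(\cdot)$ terms below are uniform in $x_0$.

For $c_1\in(0,1]$ to be chosen, set

$$k=c_1\min(R,\varepsilon^{-1}),\qquad\phi=(e^{-k|x-x_0|}-e^{-kR/2})_+,\qquad d=kRe^{-kR/2},$$

and put $f=\phi v$, $g=\phi F(v)$. Then $f(0)=0$, and summation by parts gives

$$\tfrac12\frac{d}{dt}\|f\|_2^2=-\|\nabla f\|_2^2+\tfrac12\int\sum_e\mu(e)vv^e(\nabla_e\phi)^2+\int(\xi-ac_\varepsilon)fg.\tag{9}$$

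Since $\varepsilon k\le1$, we have $|\nabla_e\phi|\le Ck(\min(\phi,\phi^e)+e^{-kR/2})$. As $v\le K$, the middle term of (9) is at most $C(k^2\|f\|_2^2+d^2)$. Since $F$ is Lipschitz on $[0,K]$, we also have

$$|g|\le Cf,\qquad\|\nabla g\|_2\le C(\|\nabla f\|_2+k\|f\|_2+d).$$

*The truncated potential.* Put $\mathsf y=|Y|+|\nabla Y|$. Apply Hölder's inequality on unit squares, and then (2) with $\beta=2/\gamma$ and a partition of unity. This gives

$$\|\mathsf yf\|_2^2+\|\mathsf yf^e\|_2^2\le CM^2\lambda R^{2\delta-\gamma}\big(\|\nabla f\|_2^2+R\|f\|_2^2\big).$$

The prefactor is at most $CM^2/\lambda$. Using $\xi_1+\xi_2=Y-L_\varepsilon Y$ and $\nabla_e(fg)=f^e\nabla_eg+g\nabla_ef$, we get

$$\Big|\int(\xi_1+\xi_2)fg\Big|\le o(1)\big(\|\nabla f\|_2^2+(k^2+R)\|f\|_2^2+d^2\big).$$

The term $\bar\xi-ac_\varepsilon$ contributes at most $C\lambda\|f\|_2^2\le R\|f\|_2^2$.

*Heavy sites.* If $R\le4R_\varepsilon$, there are none in the support of $\phi$. Otherwise, (F) and $v\le e^{-|y|}$ give $|F(v)-av|\le Cv/|y|$ at each heavy site $y$. Lemma 4(b) then gives

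$$\int\xi_3fg\le\bar V\sum_{y\text{ heavy}}f(y)^2,\qquad\bar V=2\kappa_\varepsilon\Phi(\varepsilon R)+C\varepsilon^\gamma .$$

If $R>1/\varepsilon$, this is at most $\varepsilon^{-2}\bar V\|f\|_2^2=o(kR)\|f\|_2^2$.

Suppose $R\le1/\varepsilon$. Cauchy–Schwarz in Fourier variables gives, for every lattice function $\psi$,

$$\|\psi\|_\infty^2\le C\log\frac2{\varepsilon k}\,\big(\|\nabla\psi\|_2^2+k^2\|\psi\|_2^2\big).$$

Apply this to $f$ multiplied by unit-scale cutoffs. The heavy sites contribute at most

$$Cn_0\bar V\log\frac2{c_1\varepsilon R}\,\big(\|\nabla f\|_2^2+k^2\|f\|_2^2\big).$$

The prefactor is $o(1)$, because $s^{1/4}\log(2/(c_1s))$ is bounded on $(0,1]$ and $\varepsilon^\gamma\lambda\to0$.

*Conclusion.* Since $k\to\infty$, (9) becomes

$$\frac d{dt}\|f\|_2^2\le\big(C_2k^2+o(kR)\big)\|f\|_2^2+Cd^2,$$

with $C_2$ independent of $c_1$. Choose $c_1\le1/(4C_2T)$. As $k\le c_1R$, Gronwall's inequality gives $\|f\|_2^2\le Cd^2e^{kR/3}$. Finally, $kR\ge c_1R_\varepsilon^2\gg\lambda$, so

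$$v(t,x_0)\le2\varepsilon^{-1}\|f\|_2\le C\varepsilon^{-1}kRe^{-kR/3}\le e^{-kR/4}.\qquad∎$$

## 5. Local estimates

Write $P_r=P_r(t_0,x_0)=(t_0-r^2,t_0]\times Q_r(x_0)$, with $r\le1/2$. Let $A\ge2$ satisfy $\varepsilon^\gamma A^2\le1/2$. Consider time-independent coefficients on $Q_1(x_0)$ with

$$A^{-1}\le\rho,\alpha_e\le A,\qquad B\ge1,\qquad\|B\|_{L^q(Q_1(x_0))}\le A .$$

In particular, $\varepsilon B\le\varepsilon^\gamma A\le1/(2A)$.

Call $w$ an *$A$-solution in $P_r$* if it is Lipschitz in time and, at almost every time, every $\varphi$ supported in $Q_r(x_0)$ satisfies

$$\Big|\int\rho\,\partial_tw\,\varphi+\int\sum_e\alpha_e\nabla_ew\nabla_e\varphi\Big|\le\int\sum_e\Big(Bw_e^\sharp|\nabla_e\varphi|+B|\nabla_ew|\varphi_e^\sharp+B^2w^\sharp_e\varphi^\sharp_e\Big).\tag{10}$$

Then $-w$ is also an $A$-solution. Put $C_0=10\max_e|e|$ and $\mathcal D(w)=\sum_e(B|\nabla_ew|+B^2w_e^\sharp)$.

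**Lemma 6.** There are $C$ and $\nu\in(0,1)$, depending only on $q$ and $\mu$, such that the following hold for $r\ge C_0\varepsilon$.

(a) If $w$ is an $A$-solution in $P_r$, $|w|\le S$ there, and $k\ge-S$, then

$$w(t_0,x_0)\le k+A^CS\big(r^{-4}|\{w>k\}\cap P_r|\big)^\nu .$$

(b) If $w\ge0$ is an $A$-solution in $P_{4r}$ and $I=\iint_{P_{4r}}w$, then

$$\sup_{P_{2r}}w\le A^Cr^{-4}I,\qquad\iint_{P_r}|\nabla w|^2\le A^Cr^{-6}I^2,\qquad\iint_{P_r}\mathcal D(w)\le A^Cr^{\gamma-2}I .$$

*Proof.* (a) Let $\psi=2S\big((t_0-t)/r^2+2|x-x_0|/r\big)$. For $j\ge k$, put $f=w-\psi-j$ and $g=f_+$. Then $g\le2S$, and $g$ vanishes at time $t_0-r^2$ and for $|x-x_0|\ge r/2$. Extend $g$ by zero, and let $E_j(t)=\{g(t)>0\}$. Checking the signs of $f$ at the two ends of an edge gives

$$\nabla_ef\,\nabla_eg\ge(\nabla_eg)^2,\qquad|\nabla_ef|\,g_e^\sharp\le|\nabla_eg|\,g_e^\sharp+\varepsilon\nabla_ef\,\nabla_eg .$$

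Test (10) with $g$, and absorb the last term using $\varepsilon B\le\alpha_e/2$. The other errors are supported on sites in or adjacent to $E_j(t)$, a set $E'$ with $|E'|\le C|E_j(t)|\le Cr^2$. The inequalities of Young and Hölder give

$$\frac d{dt}\int\rho g^2+A^{-C}\|\nabla g\|_2^2\le A^CS^2\int_{E'}(r^{-2}+B^2)\le A^CS^2r^{-2\gamma}|E_j(t)|^\gamma .$$

With $\theta_j=r^{-2-2\gamma}\int|E_j(t)|^\gamma dt$, it follows that

$$\sup_t\|g\|_2^2+\int\|\nabla g\|_2^2\,dt\le A^CS^2r^2\theta_j .$$

Let $m=2+2\gamma$. By (2), $\|g\|_{m/\gamma}^m\le C\|g\|_2^{2\gamma}\|\nabla g\|_2^2$. Integrating in time and using Chebyshev's inequality gives

$$(j'-j)^m\theta_{j'}\le A^CS^m\theta_j^{1+\gamma}\qquad(j'>j).$$

Iterate along the levels $k+(1-2^{-n})d$, with $d=A^CS\theta_k^{\gamma/m}$ and $C$ large. This yields $\theta_{k+d}=0$, so $w(t_0,x_0)\le k+d$. Jensen's inequality gives $\theta_k\le(r^{-4}|\{w>k\}\cap P_r|)^\gamma$. This proves (a) with $\nu=\gamma^2/m$.

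(b) Let $S(r')=\sup_{P_{r'}}w$, and take $s\ge C_0\varepsilon$ with $r'+s\le3r$. Apply (a) at each point of $P_{r'}$, with radius $s$ and $k=S(r'+s)/64$. The inequalities of Chebyshev and Young give

$$S(r')\le\tfrac1{32}S(r'+s)+A^Cs^{-4}I .$$

Start from $r'=2r$ and iterate with $s=r/2,r/4,\dots$ as long as $s\ge C_0\varepsilon$. We obtain

$$S(2r)\le C(\varepsilon/r)^5S(3r)+A^Cr^{-4}I.$$

Testing (10) with the indicator of a site gives $|\partial_tw|\le A^C\varepsilon^{-2}\sum_ew_e^\sharp$. Integrating over a time interval of length $\varepsilon^2$ shows that $S(3r)\le A^C\varepsilon^{-4}I$. The first bound follows.

Next take a Lipschitz cutoff $\chi$ equal to $1$ on $P_{5r/4}$ and supported in $P_{3r/2}$. Test (10) with $\chi^2w$. With bars denoting averages over the two ends of an edge,

$$\nabla_e(\chi^2w)=\overline{\chi^2}\,\nabla_ew+\bar w\,\nabla_e\chi^2,\qquad|\nabla_e\chi^2|\le Cr^{-1}\big(\overline{\chi^2}\big)^{1/2}.$$

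Young's inequality gives

$$\iint_{P_r}|\nabla w|^2\le A^CS(2r)^2\iint_{P_{2r}}(r^{-2}+B^2)\le A^Cr^2S(2r)^2,$$

which is the second bound. The third follows from the first two, Cauchy–Schwarz, and $\iint_{P_r}B^2\le CA^2r^{2+2\gamma}$. ∎

## 6. Bounds in the near field

### The initial layer

On $Q_{8R_\varepsilon}$, $v$ solves a linear equation with potential bounded by $C\varepsilon^{\gamma-2}=o(1/t_\varepsilon)$. Since $\sqrt{t_\varepsilon}\ge\varepsilon$, the walk travels a distance $r$ before time $t_\varepsilon$ with probability at most $Ce^{-r/\sqrt{t_\varepsilon}}$. The Feynman–Kac formula, stopped on leaving $Q_{8R_\varepsilon}$, therefore gives

$$u(t,x)=(1+o(1))\,\mathsf p_t(x)+O\big(e^{-\varepsilon^{-1/2}}\big)\quad\text{uniformly on }[0,t_\varepsilon]\times Q_{4R_\varepsilon}.\tag{11}$$

On this set $v\le2$. Moreover, $v\le C\varepsilon^{\gamma/2}$ there if $t\ge t_\varepsilon/2$ or $|x|\ge1/4$.

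### The transformed equation

Put $w=u/h$ and $N=\varepsilon^{-2}F(v)-au$. On $Q_{8R_\varepsilon}$, Taylor's formula gives

$$L_\varepsilon h/h=aL_\varepsilon X+a^2|\nabla X|^2+O(\varepsilon^{1/4}),$$

and $\xi=Y-L_\varepsilon Y+\bar\xi$. Test the equation for $u$ with $h\varphi$, where $\varphi$ is supported in $Q_{4R_\varepsilon}$, and use

$$\nabla_e(hw)\nabla_e(h\varphi)=hh^e\nabla_ew\nabla_e\varphi+\nabla_eh\,\nabla_e(hw\varphi).$$

With $\alpha_e=\frac12\mu(e)hh^e$, we obtain

$$\begin{aligned}\int h^2\partial_tw\,\varphi+\int\sum_e\alpha_e\nabla_ew\nabla_e\varphi={}&\int(a^2Z+aX-a^2c_*+\mathsf r)h^2w\varphi+a\int\nabla X'\cdot\nabla(h^2w\varphi)\\&+\int(Y+\bar\xi-ac_\varepsilon)h\varphi N+\int\nabla Y\cdot\nabla(h\varphi N),\end{aligned}\tag{12}$$

where $|\mathsf r|\le|aX'|+o(1)$.

Write $N=\theta u$ and $\nabla_eN=\vartheta_e\nabla_eu$. Here $\theta$ is the average of $F'-a$ over $[0,v]$, and $\vartheta_e$ is its average between $v$ and $v^e$. For a degenerate interval use the value $b/(2\lambda)$. Then

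$$\nabla_e(h\varphi N)=\theta^eu^eh^e\nabla_e\varphi+\vartheta_ehh^e\varphi\nabla_ew+\varphi\,\nabla_eh\,(\theta^eu^e+\vartheta_eu),\tag{13}$$

and $\nabla_eh=(1+o(1))\,ah\nabla_eX$.

Wherever $v,v^e\le\varepsilon^{\gamma/4}$, condition (F) gives $|\theta|+|\theta^e|+|\vartheta_e|\le C/\lambda$. In such a region, (7), (12) and (13) imply (10) with $\rho=h^2$ and

$$B(x)=A_x^C\Big(1+\lambda^{-1/2}|\nabla X|+\lambda^{1/2}(|X'|+|\nabla X'|)\Big).$$

Indeed, apart from factors $A_x^C$, the first-order coefficients are bounded by $1+|\nabla X'|+|\nabla Y|/\lambda$. The zero-order coefficients are bounded by $1+|X'|+|\nabla X'||\nabla X|+|\nabla Y||\nabla X|/\lambda$.

By Lemma 4, $w$ is therefore an $A_{x_0}^C$-solution in any cylinder centred at $x_0\in Q_{4R_\varepsilon-1}$ such that $v\le\varepsilon^{\gamma/4}$ on the cylinder and its neighbouring sites. The condition $\varepsilon^\gamma A^2\le1/2$ holds because $R_\varepsilon$ is a power of $\lambda$.

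**Proposition 7.** For every $k\ge1$ and all small $\varepsilon$,

$$w(t,x)\le C_{k,M}\,t^{-1}e^{-k|x|}\qquad(t_\varepsilon\le t\le T,\ |x|\le R_\varepsilon),\tag{14}$$

$$\int_0^T\!\!\int_{1\le|x|\le R_\varepsilon}e^{2|x|}(w^2+|\nabla w|^2)\le C_M.\tag{15}$$

Also $v\le\varepsilon^{\gamma/4}$ on $[t_\varepsilon/2,T]\times Q_{4R_\varepsilon}$. For $\varphi\in C_c^\infty(\mathbb R^2)$ and $t_\varepsilon\le t\le T$,

$$\Big|\int h^2w(t)\varphi-h(0)\varphi(0)\Big|\le C_{\varphi,M}\,t^{\gamma/2}+o(1).\tag{16}$$

*Proof.* Let $\tau\le T$ be maximal such that $v\le\varepsilon^{\gamma/4}$ on $[t_\varepsilon/2,\tau]\times Q_{4R_\varepsilon}$. By (11), $\tau>t_\varepsilon$. Take a $1$-Lipschitz cutoff $\chi$ equal to $1$ on $Q_{2R_\varepsilon}$ and supported in $Q_{3R_\varepsilon}$. Set

$$\phi(t,x)=e^{(k+T-t)\langle x\rangle},\qquad H(t)=\int h^2w\chi\phi .$$

Testing (10) with $\chi\phi$ gives, on $[t_\varepsilon,\tau]$,

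$$H'+\int\langle x\rangle h^2w\chi\phi\le C_k\int_{Q_{3R_\varepsilon+1}}A_x^C\phi\,\mathcal D(w).$$

Put $r(s)=\frac18\min(\sqrt s,1)$. Cover $[t_\varepsilon,t]$ by successive intervals $(s_i-r(s_i)^2,s_i]$, starting with $s_1=t$. Cover each resulting slab by a grid of cylinders of radius $r(s_i)\gg\varepsilon$. The cylinders with four times these radii have bounded overlap and lie in the time interval $[t_\varepsilon/2,t]$. Lemma 6(b) yields

$$H(t)+\int_{t_\varepsilon}^t\!\int\langle x\rangle h^2w\chi\phi\le H(t_\varepsilon)+C_k\int_{t_\varepsilon/2}^t\int_{Q_{4R_\varepsilon}}A_x^{C_3}s^{\gamma/2-1}h^2w\phi ,$$

with $C_3$ independent of $k$ and $\delta$. Choose $\delta\le\gamma/(4C_3)$. By Young's inequality,

$$C_kA_x^{C_3}s^{\gamma/2-1}\le\langle x\rangle+C_{k,M}\,s^{\gamma/4-1}.$$

By (11), $H(t_\varepsilon)$ and the contribution of $s\le t_\varepsilon$ are bounded. By Proposition 5, the region $\{\chi\ne1\}$ contributes $o(1)$. The remaining term with $\langle x\rangle$ is absorbed on the left. Since $s^{\gamma/4-1}$ is integrable, Gronwall's inequality gives $H\le C_{k,M}$ on $[t_\varepsilon,\tau]$. By (11), the same holds on $[0,t_\varepsilon]$.

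As $k$ is arbitrary, Lemma 6(b) with radius $r(t)$ now gives (14) up to time $\tau$. Hence $v\le C_M\varepsilon^2/t_\varepsilon=C_M\varepsilon^{\gamma/2}$ on $[t_\varepsilon,\tau]\times Q_{R_\varepsilon}$. Together with Proposition 5 and continuity, this forces $\tau=T$.

Away from the origin, extend $w$ by zero to negative times. Since $v\le\varepsilon^{\gamma/4}$ for $1/4\le|x|\le4R_\varepsilon$ at all times, Lemma 6(b) applies with $r=1/8$ at every centre with $1\le|x_0|\le R_\varepsilon$. This gives (15).

Finally, test (10) with $\varphi$ and use the same covering. The change of $\int h^2w\varphi$ between $t_\varepsilon$ and $t$ is at most $C_{\varphi,M}\int_0^ts^{\gamma/2-1}ds$. Together with (11), this gives (16). ∎

Under (T), Propositions 5 and 7 and (11) show that $v\le2$ everywhere up to time $T$. This justifies the modification of $F$ in Section 2.

## 7. Proof of Theorem 1

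We now give lattice objects a subscript $\varepsilon$, and write $X,Z,h$ for their limits. Define

$$W=a^2Z+aX-a^2c_*+\tfrac12\sigma ab,\qquad\mathfrak a(f,g)=\int h^2\,\nabla f^{\mathsf T}\Sigma\nabla g-\langle W,h^2fg\rangle .$$

Call $w\in L^2_{\rm loc}((0,T);H^1_{\rm loc})$ a *weak solution* if $\iint h^2w\,\partial_t\varphi=\int\mathfrak a(w,\varphi)\,dt$ for all smooth compactly supported $\varphi$.

**Lemma 8.** Weak solutions on any open cylinder are continuous. There is at most one nonnegative weak solution on $(0,T)\times\mathbb R^2$ such that

$$h^2w(t)\to h(0)\delta_0\ \text{ vaguely as }t\downarrow0,\qquad\int_0^T\!\!\int_{|x|\ge1}e^{2|x|}(w^2+|\nabla w|^2)<\infty.\tag{17}$$

*Proof.* By (7) and duality, locally $h^2W=\Gamma_0+\nabla\cdot\Gamma$ with $\Gamma_0,\Gamma$ bounded. Thus $\mathfrak a$ is a symmetric, locally uniformly elliptic form with locally bounded, time-independent coefficients.

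Time mollifications of a weak solution are weak solutions. For these, test with $\chi^2\partial_tw$, where $\chi$ is a space-time cutoff, and integrate by parts in time. By symmetry of $\mathfrak a$, this bounds $\partial_tw$ in $L^2_{\rm loc}$ by the local $L^2H^1$ norm of $w$. Testing the equation for $\partial_tw$ with $\chi^2\partial_tw$ then bounds $\nabla\partial_tw$. Iterating shows that $w$ is smooth in time with values in $H^1_{\rm loc}$.

The elliptic De Giorgi–Nash estimate [GT, Theorem 8.24] states, in dimension two, that for such a form an interior Hölder norm of a solution is bounded by its $L^2$ norm and the $L^2$ norm of the right-hand side. Applied to $w(t)$ and to $w(t)-w(s)$, it gives joint continuity.

For uniqueness, let $z$ be the difference of two solutions. By (7), for large $R$ and $f\in H_0^1(Q_R)$,

$$\mathfrak a(f,f)\ge K_R^{-1}\|f\|_{H^1}^2-K_R\|hf\|_2^2,\qquad K_R=(MR^\delta)^{C_4}.$$

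Choose $\delta\le1/(2C_4)$, so that $K_R=O(\sqrt R)$. Let $S^R$ be the semigroup of this closed form in $L^2(Q_R,h^2dx)$. For $f\in C_c^\infty$ and $t<T$, put $\psi(s)=S^R_{t-s}f$. The energy inequality gives $\int_0^t\|\psi\|_{H^1}^2\,ds\le e^{O(\sqrt R)}$.

Take a cutoff $\chi$ with bounded gradient, equal to $1$ on $Q_{R-2}$ and supported in $Q_{R-1}$. Then

$$\frac d{ds}\int h^2z\chi\psi=\mathfrak a(\chi z,\psi)-\mathfrak a(z,\chi\psi)=\int h^2\,\nabla\chi^{\mathsf T}\Sigma\,(z\nabla\psi-\psi\nabla z).$$

By the first part, $\psi$ is continuous in the interior of $Q_R$ near $s=0$. So (17) gives $\int h^2z\chi\psi\to0$ as $s\downarrow0$. By (17) again, the time integral of the right-hand side is at most $e^{-R+O(\sqrt R)}$ in absolute value. Letting $R\to\infty$ gives $\int h^2z(t)f=0$. ∎

**Compactness.** By Proposition 7 and Lemma 6(b), on compact subsets of $(0,T)\times\mathbb R^2$ the functions $w_\varepsilon$ are bounded and their discrete gradients are bounded in $L^2$. By (10), the maps $t\mapsto\int h_\varepsilon^2w_\varepsilon\varphi$ are locally equicontinuous for $\varphi\in C_c^\infty$. Also $h_\varepsilon\to h$ locally uniformly.

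Spatial mollification and Arzelà–Ascoli therefore give a subsequence along which $w_\varepsilon\to w$ in $L^2_{\rm loc}$, and hence in $L^m_{\rm loc}$ for every $m<\infty$. Moreover $\nabla_ew_\varepsilon\rightharpoonup e\cdot\nabla w$ in $L^2_{\rm loc}$. By (15) and (16), $w$ satisfies (17).

**The limit equation.** Integrate (12) in time, with $\varphi$ smooth and compactly supported. The left-hand side converges directly. The $Z$ term converges by (6), since $\int\|h_\varepsilon^2w_\varepsilon\varphi\|_*\,dt$ is bounded. The terms containing $\mathsf r$, $X'$ or $(Y+\bar\xi)N$ vanish. The first two terms of (13) contribute $O(\lambda^{-1/2})$.

Up to $o(1)$, the remaining nonlinear contribution is

$$a\iint h_\varepsilon^2\varphi\Big[\tfrac12\sum_e\mu(e)(\nabla_eX_\varepsilon)^2\big(\theta^ew_\varepsilon^e+\vartheta_ew_\varepsilon\big)-c_\varepsilon\theta w_\varepsilon\Big].\tag{18}$$

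The quantities $\lambda\theta$ and $\lambda\vartheta_e$ are bounded. By (F), they tend uniformly to $b/2$ where $u_\varepsilon$ and $u_\varepsilon^e$ lie in a fixed compact subset of $(0,\infty)$, because there $\log(1/v)\sim2\lambda$. Hence each of $\lambda\theta w_\varepsilon$, $\lambda\theta^ew_\varepsilon^e$ and $\lambda\vartheta_ew_\varepsilon$ tends to $bw/2$ in $L^m_{\rm loc}$ for all $m<\infty$.

By Lemma 4(a), $|\nabla X_\varepsilon|^2/\lambda$ is bounded in $L^{q/2}_{\rm loc}$, and its averages over dyadic squares tend to $\sigma$. So it converges weakly to $\sigma$ in that space. Therefore (18) tends to

$$a\big(\sigma b-\tfrac12\sigma b\big)\iint h^2w\varphi .$$

Thus $w$ is a weak solution. By Lemma 8 it is continuous and unique, so the extraction in the compactness step was unnecessary.

**Uniform convergence.** Let lattice points $(s_\varepsilon,x_\varepsilon)$ tend to $(t,x)$, with $0<t<T$, and fix $k>w(t,x)$. For a small fixed $r$, continuity of $w$ and $L^2$ convergence give

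$$|\{w_\varepsilon>k\}\cap P_r(s_\varepsilon,x_\varepsilon)|\to0.$$

Lemma 6(a) yields $\limsup w_\varepsilon(s_\varepsilon,x_\varepsilon)\le k$. The same argument applies to $-w_\varepsilon$. Hence $u_\varepsilon\to hw$ locally uniformly. Running the proof with $T+1$ includes the endpoint $T$. Under (T), the bounds (8) and (14) upgrade this to convergence in $\mathcal X_T$.

**Identification.** The function $e^{-\sigma abt/2}w$ is the unique solution in Lemma 8 with $b=0$. By Lemma 4(c), any two limits obtained as above, for the same $a$ and $c_*$, can be coupled to have the same $(X,Z)$. After removal of the factors $e^{\sigma abt/2}$, they then coincide. So the law of $e^{-\sigma abt/2}hw$ does not depend on the subsequence, on the laws of the $\eta_\varepsilon(z)$, or on $F$ beyond $a$. Taking Gaussian $\eta$ and $F(v)=av$ identifies it as the law of $U$. ∎

## 8. Proof of Theorem 2

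We return to microscopic variables. Since (T) fails, $a\ne0$. Put

$$V=\varepsilon\eta-a\varepsilon^2c_\varepsilon,\qquad J=\sum_e\mu(e),\qquad\mu_*=\min\big(1,\min_e\mu(e)\big),$$

and let $\ell$ be the Lipschitz constant of $F$ on $[0,1]$. Choose $s_0\in(0,1]$ such that $F(s)/(as)\ge1/2$ on $(0,s_0]$.

**Finding a peak.** Call $z$ a *peak* if $a\varepsilon\eta(z)\ge2J+3$. There are $x_n\to\infty$ with $\mathbb P(a\eta>x_n)\ge cx_n^{-4}$. Choose dyadic $\varepsilon=\varepsilon_n$ with $2J+3\le\varepsilon x_n<2(2J+3)$. Then each site is a peak with probability at least $c'\varepsilon^4$.

Fix a small $\beta>0$. At least $c\beta^2\varepsilon^{-4}$ nonzero sites can be reached from $0$ in at most $\beta\varepsilon^{-2}$ steps. So the probability that one of them is a peak is bounded away from zero. If $x^4\mathbb P(a\eta>x)\to\infty$, this probability tends to one along any sequence $\varepsilon\to0$.

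Condition on the location $z$ of the first such peak in a fixed enumeration. Fix a shortest path $0=y_0,\dots,y_n=z$. Every other variable either keeps its law or is conditioned on an event of probability at least $1/2$. So the conditional mean of $|V(y)|$ is at most $3\varepsilon$ for $y\ne z$. By Markov's inequality, with conditional probability tending to one uniformly in $z$,

$$\sum_{i<n}|V(y_i)|\le n,\qquad\sum_{0<|y-z|\le\varepsilon^{-1/4}}|V(y)|\le\varepsilon^{1/4}.\tag{19}$$

Assume (19), and assume that the solution exists up to time $t\varepsilon^{-2}$.

**Reaching the peak.** Whenever $v(s,y_i)\le1$,

$$\partial_sv(y_i)\ge\mu_*v(y_{i-1})-(J+\ell|V(y_i)|)\,v(y_i),$$

with the first term omitted for $i=0$. Put $m_i=\min\big(1,\min_{i\le s\le i+1}v(s,y_i)\big)$. Comparison with the linear ordinary differential equation gives

$$m_0\ge e^{-J-\ell|V(0)|},\qquad m_i\ge\mu_*m_{i-1}e^{-2(J+\ell|V(y_i)|)}.$$

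By (19), $m_{n-1}\ge e^{-Cn}$.

At the peak, $aV(z)\ge2J+2$, so $V(z)F(v)\ge(J+1)v$ for $v\le s_0$. Hence $\partial_sv(z)\ge v(z)+\mu_*v(y_{n-1})$ whenever $v(z)\le s_0$. It follows that

$$v(s,z)\ge\min\big(s_0,e^{s-C_5\beta\varepsilon^{-2}}\big)\qquad(s\ge n),\tag{20}$$

where $C_5\ge1$ is independent of $\beta$. Choose $\beta=t/(4C_5)$. Then $v(s,z)\ge s_0$ for $s\ge t\varepsilon^{-2}/2$.

**Divergence of the mass.** For the walk generated by $L$, let $\tau$ be the hitting time of $z$, and let $\tau'$ be the exit time from $\{y:|y-z|\le\varepsilon^{-1/4}\}$. The function

$$g(s,y)=s_0\,E_y\big[e^{-\ell\varepsilon^{1/4}\tau};\ \tau\le s\wedge\tau'\big]$$

takes values in $[0,1]$. By (19), it is a subsolution of (1) in this box with $z$ removed. For fixed $S$, comparison from time $t\varepsilon^{-2}-S$ gives

$$v(t\varepsilon^{-2},z+y)\ge g(S,z+y)\longrightarrow s_0\,P_y(\text{the walk hits }0\text{ by time }S).$$

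These lower bounds are deterministic. By recurrence, the sum of their limits over $y$ tends to infinity as $S\to\infty$. Since $\int u_\varepsilon(t,x)\,dx=\sum_yv(t\varepsilon^{-2},y)$, this proves the assertion about the mass.

**The linear case.** If $F(v)=av$, then (20) holds with $s_0=\infty$. Symmetry and the semigroup property of the Feynman–Kac kernel give

$$v(t\varepsilon^{-2},0)=\sum_yv(t\varepsilon^{-2}/2,y)^2\ge v(t\varepsilon^{-2}/2,z)^2\ge e^{t\varepsilon^{-2}/2}.\qquad∎$$
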